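\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mytheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\mgn}{M_{g,n}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Optimal approximation of harmonic tropical morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

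\begin{abstract}
Lang showed that harmonic morphisms on simple tropical curves are limits of rescaled harmonic amoeba maps. We prove a uniform and quantitative version of this theorem, together with a converse. Any harmonic morphism from a tropical curve of genus $g$ to $\R^m$ is approximated, at every scale, by a harmonic amoeba map of the same genus, with an error of order at most $\log (2m)+\min(m^{1/2},g^{1/3})$ times the degree. Any harmonic amoeba map is equally close to a harmonic tropical morphism. In particular, the error is bounded independently of the genus. In both statements the edges of the tropical curve come from disjoint annuli in the surface, with lengths given by their moduli. For such approximations, the order of the error is optimal for all $g\ge0$ and $m\ge2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}

Let $S\in\mgn$ be a Riemann surface of genus $g$ with punctures $p_1,\dots,p_n$. Throughout, $n\ge2$ and $2g+n>2$. A \emph{residue vector} is a vector $r\in\R^n$ whose entries add up to zero, and its \emph{degree} is $\deg r:=\frac12\sum|r_j|$. Up to a constant, there is a unique harmonic function $u_r$ on $S$ such that $u_r-r_j\log|z|$ is bounded near $p_j$ for each $j$, where $z$ is a coordinate centred at $p_j$. A matrix $R$ whose rows $R_1,\dots,R_m$ are non-zero residue vectors thus gives a map
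\[\A_R:=(u_{R_1},\dots,u_{R_m}):S\to\R^m.\]
This is the \emph{harmonic amoeba map}, introduced by Krichever \cite{Kri}. It generalises the logarithm map of an algebraic curve in $(\bC^\star)^m$.

A \emph{tropical curve} $C$ is a finite connected metric graph without univalent vertices, with $n$ labelled half-infinite \emph{leaves}. Its genus is $b_1(C)$, and it is \emph{simple} if it is trivalent. Up to a constant, there is a unique continuous function $v_r$ on $C$ that is affine on edges and leaves, has outward slope $-r_j$ on the $j^{th}$ leaf, and whose outgoing slopes add up to zero at each vertex. The map $\pi_R:=(v_{R_1},\dots,v_{R_m})$ is a \emph{harmonic tropical morphism}.

Lang \cite[Theorem 1]{La} proved that $\frac1{\log t}\A_R:S_t\to\R^m$ converges to $\pi_R$ when $C$ is simple and $S_t$ has a pants decomposition dual to $C$ in which an edge of length $\ell$ corresponds to a geodesic of length $\sim 2\pi^2/(\ell\log t)$. Ichikawa \cite{Ic} extended the theorem to non-simple curves. The limits of the underlying differentials and Green functions are described in \cite{GKN} and \cite{AN}. These results are asymptotic and concern a fixed topological type. Uniform estimates are known in genus zero: Mikhalkin and Rau \cite{MR} approximate the amoeba of a line in $(\bC^\star)^m$ by a tropical line with error $(3^{m-1}-1)\log 2$, and deduce a bound for all rational curves.

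We ask how accurate the approximation can be made, uniformly in the curve and in $t$, and how the answer depends on $g$ and $m$.

\subsection{Main results}

\subsubsection{Collapses.}
The \emph{cylinder of length} $L\in(0,\infty]$ is $Z_L:=\{s+i\theta\mid 0<s<L\}/2\pi i\bZ$. The hypothesis of Lang's theorem says that the collar dual to an edge of length $\ell$ is a cylinder of length $\sim\ell\log t$. We use an exact form of this relation.

\begin{definition}
A \emph{collapse} is a proper continuous surjection $\varphi:S\to C$ with connected fibres, matching punctures with leaves, with the following property. After finitely many bivalent vertices are added to $C$, the preimage of each open edge or leaf of length $\ell$ is bi-holomorphic to $Z_\ell$, and $\varphi$ is given there by $s$. The \emph{error} of $\varphi$ is
\[\err_R(\varphi):=\max_k\;\frac{\osc\,(u_{R_k}-v_{R_k}\circ\varphi)}{\deg R_k},\qquad \osc:=\sup_S-\inf_S.\]
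\end{definition}

So $C$ is dual to a system of disjoint annuli in $S$, and its lengths are $2\pi$ times their moduli. Since the fibres are connected, $C$ has genus at most $g$. We write $T\cdot C$ for the curve $C$ with all lengths multiplied by $T$.

\subsubsection{Approximation.}
Define
\[\eps(g,m):=\log(2m)+\min\big(m^{1/2},\,g^{1/3}\big).\]
In the next three theorems, $c$ and $c'$ are positive absolute constants.

\begin{mytheorem}\label{thm:approx}
Let $C$ be any tropical curve of genus $g$ with $n$ leaves, and let $R$ be an $m\times n$ matrix of residues. For every $t>1$, there exist $S_t\in\mgn$ and a collapse $\varphi_t:S_t\to\log(t)\cdot C$ with $\err_R(\varphi_t)\le c\,\eps(g,m)$. Thus, for suitable additive constants,
\[\sup_{S_t}\Big\|\frac{\A_R}{\log t}-\pi_R\circ\varphi_t\Big\|_\infty\le \frac{c\,\eps(g,m)}{\log t}\,\max_k\deg R_k.\]
\end{mytheorem}

\begin{mytheorem}\label{thm:converse}
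For any $S\in\mgn$ and any $m\times n$ matrix of residues $R$, there exists a collapse $\varphi$ of $S$ onto a tropical curve with $\err_R(\varphi)\le c\,\eps(g,m)$.
\end{mytheorem}

The bound does not involve $n$, the lengths of $C$ or the moduli of $S$. It is $O(\sqrt m)$ whatever the genus. Taking for $R$ the rows $e_j-e_n$ and using linearity, we obtain in both theorems a single collapse whose error is at most $2c\,\eps(g,n)$ \emph{for all matrices of residues at once}.

Lang's condition fixes the lengths only up to a factor $1+o(1)$, so a rate of convergence requires choosing $S_t$. If $C$ is simple and $\pi_R$ contracts no edge, the surfaces of Theorem \ref{thm:approx} do satisfy that condition, see Remark \ref{rem:lang}.

\subsubsection{Optimality.}
Since $R$ has rank at most $n-1$, the relevant range is $m<n$.

\begin{mytheorem}\label{thm:sharp}
For all $g\ge0$ and $2\le m<n$, there exist an $m\times n$ matrix of residues $R$, a simple tropical curve $C$ of genus $g$ with $n$ leaves and a surface $S\in\mgn$ such that:

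-- a) for all large $t$, every collapse of a surface of $\mgn$ onto $\log(t)\cdot C$ has error at least $c'\eps(g,m)$;

-- b) every collapse of $S$ has error at least $c'\eps(g,m)$.
\end{mytheorem}

\subsection{Techniques and perspectives}

A multiple of a harmonic tropical curve is again one. We show that a multiple of a harmonic amoeba is nearly a harmonic amoeba, by stretching the surface quasiconformally (Proposition \ref{prop:rescale}). The errors telescope, as in Tate's construction of the canonical height, so a crude approximation at a large scale gives a good one at the original scale.

The cost of stretching is governed by a \emph{transverse energy}, which measures how far the gradients of the coordinates of $\A_R$ are from being parallel. The same quantity obstructs approximation by collapses. We estimate it through an inequality for Jacobians (Lemma \ref{lem:tree}), in the spirit of the area bounds for planar amoebas in \cite{PR} and \cite{Kri}. Its proof uses a variant of the transfer current theorem \cite{BP} and the heavy and light edges of \cite{ST}.

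Theorem \ref{thm:sharp} concerns collapses. One could also allow tropical curves of genus at most $g$ whose lengths are unrelated to moduli of annuli. In genus zero this does not improve the order in Theorem \ref{thm:converse}, see Remark \ref{rem:zero}. We do not know whether it helps in higher genus.

\tableofcontents

\section{Prerequisites}

We write $a\lesssim b$ when $a\le cb$ for an absolute constant $c$. A family of sets has \emph{bounded overlap} if each point lies in $\lesssim1$ of them.

\subsection{Potentials}

Let $X$ be a compact Riemann surface. A \emph{potential} on $X$ is a function $u_r$ as above, for any finite set of poles $p_j$. Its degree is $\deg r$. The \emph{dipole} $u_{ab}$ has residue $1$ at $a$ and $-1$ at $b$. Every potential of degree $1$ is a convex combination of dipoles, and Green's formula gives
\begin{equation}\label{eq:recip}
u_r(a)-u_r(b)=\sum_j r_j\,u_{ab}(p_j).
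\end{equation}

A \emph{disc} is an open set $D\subset X$ with a bi-holomorphism $z$ onto the unit disc. Its \emph{half} is $D':=\{|z|<1/2\}$. Fix a smooth function $0\le\chi\le1$ of $z$ that equals $1$ for $|z|\le3/4$ and $0$ for $|z|\ge7/8$.

\begin{lemma}\label{lem:local}
On $D'$, in the Euclidean metric of $z$, we have
\[\Big|\,d\Big(u_r-\sum_{p_j\in D} r_j\chi(p_j)\log|z-p_j|\Big)\Big|\lesssim\deg r.\]
\end{lemma}

\begin{proof}
For $a,b\in D'$, set $h:=u_{ab}-\chi\log\big|\frac{z-a}{z-b}\big|$, normalised to have mean zero on $D$. The function $h$ is smooth on $X$. Its Laplacian is supported in $\{3/4\le|z|\le7/8\}$ and $|\Delta h|\lesssim|a-b|$. By the Poincar\'e inequality,
\[\|h\|_{L^2(D)}^2\lesssim\int_X|dh|^2=-\int_D h\,\Delta h\lesssim|a-b|\,\|h\|_{L^2(D)}.\]
Interior estimates now give $|h|\lesssim|a-b|$ on $\{|z|\le9/10\}$, and hence on $X$ by the maximum principle. Insert this in \eqref{eq:recip} and let $b$ tend to $a$.
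\end{proof}

The \emph{depth} of a point of $Z_L$ is $\xi:=\min(s,L-s)$. The \emph{flux} of a harmonic function $u$ on $Z_L$ is the constant $J:=\frac1{2\pi}\int\partial_su\,d\theta$. Suppose that a potential $u$ of degree at most $1$ has no pole in a cylinder $Z\subset X$. Lemma \ref{lem:local}, applied to Euclidean unit discs in $Z$, and Fourier expansion give
\begin{equation}\label{eq:decay}
|du|\lesssim1\quad\text{and}\quad|du-J\,ds|\lesssim e^{-\xi}\qquad\text{where }\xi\ge1.
\end{equation}

\subsection{Hyperbolic surfaces}

\begin{lemma}\label{lem:cover}
Fix $\xi_0\ge1$. Every $S\in\mgn$ contains $O(g+n)$ disjoint cylinders, among them a half-infinite one at each puncture, and $O(g+n)$ discs of bounded overlap whose halves cover all of $S$ except for points at depth $>\xi_0$ in the cylinders. The constants depend only on $\xi_0$.
\end{lemma}

\begin{proof}
Take the cusps and the collars of the simple closed geodesics of length at most $2\operatorname{arcsinh}1$. They are disjoint, and the injectivity radius is at least $\operatorname{arcsinh}1$ outside of them \cite[Ch.~4]{Bu}. By the explicit form of the metric, it is at least some $\rho=\rho(\xi_0)\in(0,1/2)$ at depth $\le\xi_0$. Choose a maximal $\rho/10$-separated subset of the set to be covered, and take the hyperbolic discs of radius $\rho$ centred there. Comparison of areas bounds their number and overlap.
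\end{proof}

\subsection{Collapses}

Let $\varphi:S\to C$ be a collapse, with $C$ subdivided as in the definition, and let $u=u_r$, $v=v_r$. For an oriented edge $e$ of length $\ell_e$ from $e^-$ to $e^+$, denote by $I_e$ the slope of $v$ and by $J_e$ the flux of $u$ in $\varphi^{-1}(e)$. The $I_e$ form an electric current, so $|I_e|\le\deg r$. Both $I$ and $J$ are balanced at the vertices, and they agree on the leaves. Hence, for any function $h$ on the vertices,
\begin{equation}\label{eq:circ}
\sum_e(J_e-I_e)\big(h(e^+)-h(e^-)\big)=0.
\end{equation}
Note that $u-v\circ\varphi$ is harmonic over each open edge or leaf, and extends harmonically across the punctures.

\begin{lemma}\label{lem:crude}
There exist constants $A(g,n)$ and $A(C)$ such that, for all $R$:

-- a) every $S\in\mgn$ has a collapse with error at most $A(g,n)$;

-- b) if $C$ has genus $g$ and $n$ leaves and $T\ge1$, some surface of $\mgn$ collapses onto $T\cdot C$ with error at most $A(C)$.
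\end{lemma}

\begin{proof}
Suppose that a collapse has $N$ edges and that $u$ has oscillation at most $A$ on the fibre of each vertex. We claim that $\osc(u-v\circ\varphi)\le2A(N+1)$. For each vertex $q$, let $h(q)$ be a value of $u-v\circ\varphi$ on its fibre. The averages of $u$ on the circles over $e$ are affine in $s$ with slope $J_e$. So
\[h(e^+)-h(e^-)=\ell_e(J_e-I_e)+\eta_e\quad\text{with }|\eta_e|\le2A.\]
Let $I'$ be the unit electric current from $q$ to $q'$. As $\ell_eI'_e$ is a gradient, \eqref{eq:circ} gives
\[h(q')-h(q)=\sum_e I'_e\big(h(e^+)-h(e^-)\big)=\sum_eI'_e\eta_e\le2AN.\]
The claim follows from the maximum principle on the cylinders.

For $a)$, collapse $S$ along the parts $\{\xi>1\}$ of the cylinders of Lemma \ref{lem:cover}. By Lemma \ref{lem:local}, we can take $A\lesssim(g+n)\deg r$. Edges ending at a univalent vertex carry no current, and we contract them successively.

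For $b)$, fix for each vertex of $C$ a sphere with one round hole per adjacent half-edge. Join the holes by flat cylinders of lengths $T\ell_e$, and attach half-infinite ones for the leaves. Each sphere is covered by the halves of finitely many discs that do not depend on $T$, so Lemma \ref{lem:local} applies again.
\end{proof}

Quasiconformal maps are understood to be homeomorphisms respecting the labels of the punctures. We refer to \cite{AIM} and \cite{Hub} for their basic properties.

\begin{lemma}\label{lem:straight}
Let $f:S\to S'$ be $\Lambda$-quasiconformal and let $\varphi':S'\to\Lambda\cdot C$ be a collapse. Regard $\psi:=\varphi'\circ f$ as a map to $C$. For any $\eta>0$, there is a collapse $\varphi:S\to C$ such that, for all $r$,
\[\osc(u_r-v_r\circ\varphi)\le\osc(u_r-v_r\circ\psi)+2\eta\deg r.\]
\end{lemma}

\begin{proof}
Refine the subdivision so that the edges of $C$ have length at most $\eta$. The preimage under $\psi$ of an open edge of length $\ell$ is a cylinder $Z_L$. We have $L\ge\ell$, since $f$ distorts moduli by a factor at most $\Lambda$. Define $\varphi:=\min(s,\ell)$ there. The preimage of an open leaf is a cylinder $Z_\infty$, on which we set $\varphi:=s$. Elsewhere, set $\varphi:=\psi$. Then $\varphi$ is a collapse. Away from the open leaves, $|v_r\circ\varphi-v_r\circ\psi|\le\eta\deg r$. On the leaves, we conclude by the maximum principle.
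\end{proof}

\section{Transverse energy}

For a real $1$-form $\alpha$, we write $\alpha^2$ for the quadratic form $\alpha\otimes\alpha$. If $M$ is a field of non-negative quadratic forms, $\lambda(M)$ denotes its smaller eigenvalue in a conformal metric. The integral $\int\lambda(M)$ does not depend on this metric. The function $\lambda$ is monotone and satisfies $\lambda(M+N)\le\lambda(M)+\tr N$. This section is devoted to the following estimate.

\begin{proposition}\label{prop:energy}
Let $u_1,\dots,u_m$ be potentials of degree at most $1$ on a compact Riemann surface $X$ of genus $g$, and let $\mu$ be a probability vector. Then
\[\int_X\lambda\Big(\sum_k\mu_k\,du_k^2\Big)\lesssim\eps(g,m).\]
\end{proposition}

\subsection{Spanning trees}\label{sec:trees}

Let $(u_x)$ be any finite family of potentials of degree at most $1$ on $X$, with weights $\mu_x>0$ adding up to $1$. Call a symmetric matrix $K$ with non-negative entries \emph{admissible} if $\sum_y\mu_yK_{xy}^2\le1$ for all $x$. Define a norm on matrices and a density on $X$ by
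\[\|\Omega\|:=\max_{K\text{ admissible}}\sum_{x,y}\mu_x\mu_yK_{xy}|\Omega_{xy}|,\qquad\kappa:=\big\|(du_x\wedge du_y)_{x,y}\big\|.\]
For vectors $a,b$, we write $a\wedge b$ for the matrix $(a_xb_y-a_yb_x)_{x,y}$.

\begin{lemma}\label{lem:tree}
We have $\int_X\kappa\lesssim1$.
\end{lemma}

\begin{proof}
\emph{Reduction to a network.} Spread each residue uniformly over a small round coordinate disc centred at its pole. This leaves the potentials unchanged outside the discs. So it suffices to treat solutions of $\Delta u_x=2\pi\tilde\rho_x$, where $\tilde\rho_x$ has bounded density and total variation at most $2$.

Give $X$ a conformal polyhedral metric, by pulling back the double of a Euclidean triangle under a meromorphic function. Every compact surface glued from Euclidean triangles has a triangulation by acute Euclidean triangles \cite{BZ}, \cite{Sa}. Take one and subdivide it repeatedly at midpoints. The piecewise linear functions obtained in this way are dense for the Dirichlet norm, because smooth functions that are constant near the original vertices are dense. So the orthogonal projection $\hat u_x$ of $u_x$ onto the piecewise linear functions converges to $u_x$ in that norm, and $d\hat u_x\wedge d\hat u_y$ converges in $L^1$. It is therefore enough to treat the $\hat u_x$.

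Give an edge $e$ the conductance $c_e:=\frac12(\cot\alpha+\cot\alpha')>0$, where $\alpha,\alpha'$ are the opposite angles. By the cotangent formula for the Dirichlet norm, $\hat u_x/2\pi$ is the voltage of an electric current in this network. Its source $\rho_x(q)$ at a vertex $q$ is the integral against $\tilde\rho_x$ of the hat function of $q$. Hence $\sum_q|\rho_x(q)|\le2$. Let $I_e$ be the vector, indexed by $x$, of the currents through $e$.

A \emph{corner} is a pair $\{e,f\}$ of sides of a triangle. The contribution of the triangle to $\int\kappa$ is $2\pi^2\|I_e\wedge I_f\|/(c_ec_f)$ for each of its corners. The angles of a triangle satisfy $\sum\cot\alpha\cot\beta=1$, so one corner has $c_ec_f\ge1/12$. It remains to show that
\begin{equation}\label{eq:corners}
\sum_{\text{corners}}\|I_e\wedge I_f\|\lesssim1.
\end{equation}

\emph{Reduction to a tree.} Choose a spanning tree $\cT$ with probability proportional to $\prod_{e\in\cT}c_e$. Let $I^\cT$ be the flow supported on $\cT$ with the same sources as $I$. We claim that
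\begin{equation}\label{eq:minor}
I_e\wedge I_f=\mathbb E\big[I^\cT_e\wedge I^\cT_f\big].
\end{equation}
Keep only two indices $x,y$, so that $\rho$ and $I$ are matrices with two columns. Let $N$ be the incidence matrix, delete the row of one vertex from $N$ and $\rho$, and put $G:=\operatorname{diag}(c_e)$. Then $I=GN^\top(NGN^\top)^{-1}\rho$. For any matrix $Y$ with two rows and one column per edge, the Cauchy--Binet formula gives
\[\det(\id+YI)=\frac{\det\big((N+\rho Y)GN^\top\big)}{\det(NGN^\top)}=\mathbb E\,\frac{\det(N_\cT+\rho Y_\cT)}{\det N_\cT}=\mathbb E\det(\id+YI^\cT).\]
Here the subscript $\cT$ selects the columns in $\cT$. The terms quadratic in $Y$ give \eqref{eq:minor}. By convexity, it suffices to prove \eqref{eq:corners} for each $I^\cT$.

\emph{The case of a tree.} Set $\sigma:=\sum\mu_x|\rho_x|$, a measure of mass at most $2$ on the vertices. For sets of vertices $V,W$, the Cauchy--Schwarz inequality gives
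\[\|\rho(V)\wedge\rho(W)\|\le2\sigma(V)\Big(\sum_y\mu_y\,|\rho_y|(W)^2\Big)^{1/2}\lesssim\sigma(V)\sqrt{\sigma(W)}.\]
Root $\cT$, and let $W_q$ consist of $q$ and its descendants. Among the children $q'$ of $q$, call one that maximises $\sigma(W_{q'})$ \emph{heavy} and the others \emph{light}. Let $V_q$ consist of $q$ and the sets $W_{q'}$ of its light children.

A corner at $q$ contributes only if both of its edges lie in $\cT$. If one of them leads to a light child $q'$, the contribution is $\lesssim\sigma(W_{q'})\sqrt{\sigma(W_q)}$. Otherwise they lead to the parent and to the heavy child $q'$, and the contribution is $\|\rho(V_q)\wedge\rho(W_{q'})\|$. Each edge lies in at most two corners at $q$. So the sum in \eqref{eq:corners} is
\[\lesssim\sum_q\sigma(V_q)\sqrt{\sigma(W_q)}=\sum_a\sigma(a)\sum_{q\,:\,a\in V_q}\sqrt{\sigma(W_q)}.\]
The vertices $q$ with $a\in V_q$ lie on the path from $a$ to the root, and $\sigma(W_q)$ at least doubles from each of them to the next. Hence the inner sum is $\lesssim1$.
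\end{proof}

Let $Y$ be a set of indices and put $M_Y:=\sum_{x\in Y}\mu_x\,du_x^2$. Consider a point at which $|du_x|\le b$ for all $x\in Y$. The matrix equal to $|du_x\wedge du_y|/(b\sqrt{\tr M_Y})$ on $Y\times Y$ and to zero elsewhere is admissible. Also,
\[\lambda(M_Y)\tr M_Y\le2\det M_Y=\sum_{x,y\in Y}\mu_x\mu_y|du_x\wedge du_y|^2.\]
We obtain, for every $\delta>0$,
\begin{equation}\label{eq:point}
\lambda(M_Y)\sqrt{\tr M_Y}\le b\,\kappa\qquad\text{and}\qquad\lambda(M_Y)\le\delta^2b^2+\kappa/\delta.
\end{equation}
The second inequality follows from the first by comparing $\tr M_Y$ with $\delta^2b^2$.

\subsection{Discs}

\begin{lemma}\label{lem:disc}
Let $\rho_1,\dots,\rho_m$ be finitely supported signed measures on $\bC$ of total variation at most $2$, and let $\mu$ be a probability vector with $\mu_k\ge1/(2m)$. Set $V_k:=\int\log|z-a|\,d\rho_k(a)$, $N:=\sum\mu_k\,dV_k^2$ and $\nu:=\sum\mu_k|\rho_k|$. Then
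\[\int_{|z|<1}\big(\lambda(N)+\min(1,\tr N)\big)\lesssim\nu(\bC)\log(2m).\]
\end{lemma}

\begin{proof}
Fix $z$ outside the support of $\nu$. Put $r_a:=|z-a|$, $G:=\int d\nu(a)/r_a$ and $\psi(t):=\min(1,\sqrt{mt})$. We have $\nu\{a\mid r_aG\le t\}\le t$ and $|\rho_k|\le2m\nu$. Therefore
\[\int\frac{d|\rho_k|(a)}{\psi(r_aG)}\le2+2m\int_0^{1/m}\frac{dt}{\sqrt{mt}}=6.\]
Let $\vartheta_{ab}$ be the angle between $z-a$ and $z-b$. By the Cauchy--Schwarz inequality, the value of $N$ on a unit vector orthogonal to $z-b$ is at most $6\int\psi(r_aG)\,r_a^{-2}\sin^2\vartheta_{ab}\,d\nu(a)$. Averaging over $b$ for the probability measure $d\nu(b)/(r_bG)$ gives
\[\lambda(N)\le6\iint\frac{\psi(r_aG)}{r_aG}\,\frac{\sin^2\vartheta_{ab}}{r_ar_b}\,d\nu(a)\,d\nu(b).\]
Since $\psi(t)/t$ decreases, we may restrict to $r_a\le r_b$ at the cost of a factor $2$. Then $|\sin\vartheta_{ab}|\le|a-b|/r_b$ and $r_a+|a-b|\le3r_b$. The increasing function
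\[\Phi_a(r):=\int\frac{r}{r+|a-b|}\,d\nu(b)\]
is at most $2$ and satisfies $\Phi_a(r_a)\le r_aG$. Consequently
\[\lambda(N)\lesssim\int\frac{\psi(\Phi_a(r_a))}{\Phi_a(r_a)}\,\frac{\Phi_a'(r_a)}{r_a}\,d\nu(a).\]
Integrating in polar coordinates around $a$, we get
\[\int_\bC\lambda(N)\lesssim\nu(\bC)\int_0^2\frac{\psi(t)}t\,dt\lesssim\nu(\bC)\log(2m).\]

For the second term, let $t_k$ be the total variation of $\rho_k$. For any set $E$, we have $\int_E|dV_k|\lesssim t_k\sqrt{\operatorname{area}E}$. So $\{|dV_k|>b\}$ has area $\lesssim t_k^2/b^2$, and
\[\int_{|z|<1}\min(1,\mu_k|dV_k|^2)\lesssim\mu_kt_k^2\Big(1+\log^+\frac1{\mu_kt_k^2}\Big)\lesssim\mu_kt_k\log(2m).\]
It remains to sum over $k$.
\end{proof}

\subsection{Cylinders}

We return to the setting of Section \ref{sec:trees}. For an open set $O\subset X$, let $M^O$ be the sum of the $\mu_x\,du_x^2$ over those $x$ for which $u_x$ has no pole in $O$.

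\begin{lemma}\label{lem:cyl}
There is an absolute constant $\xi_1$ such that, for every cylinder $Z\subset X$ and every $\delta>0$,
\[\int_{\xi\ge\xi_1}\lambda(M^Z)\lesssim\delta^2+\frac1\delta\int_Z\kappa.\]
\end{lemma}

\begin{proof}
We only consider indices without a pole in $Z$. Regard $U:=(u_x)$ as a harmonic map from $Z$ to the Hilbert space $L^2(\mu)$, so that $\tr M^Z=|dU|^2$. Cover $\{\xi\ge\xi_1\}$ by rings $Q=\{j\le s\le j+1\}$, $j\in\bZ$, and let $Q^+:=\{j-4\le s\le j+5\}$. Let $A$ be a large absolute constant. There are three kinds of rings.

\emph{Rings on which $|dU|\ge\delta$.} There $\lambda(M^Z)\lesssim\kappa/\delta$, by \eqref{eq:decay} and \eqref{eq:point}.

\emph{Rings on which $|dU|\le A\delta$.} We use $\lambda(M^Z)\le|\partial_\theta U|^2$. The function $F(s):=\int|\partial_\theta U|^2d\theta$ satisfies $F''\ge2F$ by Wirtinger's inequality. So the set $\{F\le2\pi A^2\delta^2\}$ is an interval. On any segment $[s_0,s_1]$ in it, we have $F\le2\pi A^2\delta^2(e^{s_0-s}+e^{s-s_1})$ by comparison. These rings thus contribute $\lesssim\delta^2$ altogether.

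\emph{Rings with $\min_Q|dU|<\delta$ and $\max_Q|dU|>A\delta$.} Let $\xi$ be the depth of a point of $Q$, and let $Y$ be the set of $y$ whose flux satisfies $|J_y|\ge e^{-\xi/2}$. By \eqref{eq:decay}, we have $|du_x|\lesssim e^{-\xi/2}$ on $Q$ for $x\notin Y$. If $\xi_1$ is large, we also have $|du_y/J_y-ds|\le1/100$ on $Q^+$ for $y\in Y$. Put $a^2:=\sum_Y\mu_yJ_y^2$. Then $a^2\le2\delta^2$, and \eqref{eq:point} applied to the complement of $Y$ gives
\[\lambda(M^Z)\lesssim\delta^2e^{-\xi}+\kappa/\delta+a^2\quad\text{on }Q.\]
The lemma will follow by summation once we show that
\begin{equation}\label{eq:ring}
\int_{Q^+}\kappa\gtrsim a^2\delta.
\end{equation}

For $y\in Y$, let $P_y:=|dU\wedge du_y|/|du_y|$ be the speed of $U$ along the level curves of $u_y$, and let $P:=\int_{Q^+}P_y$. Adding a constant to $h:=u_y/J_y$, we may assume that $|h-s|\le1/10$ on $Q^+$. The level curves of $h$ with values in $[j-3,j+4]$ then go once around the cylinder. By the coarea formula, $U$ has oscillation $\lesssim P$ on one of them with value in $[j-3,j-2]$, and on one with value in $[j+3,j+4]$. So there are vectors $V,W$ with $|U-hV-W|\lesssim P$ on both curves. By the maximum principle, the same holds between them. Hence $|dU-V\,dh|\lesssim P$ on $Q$, and
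\[(A-2)\delta\le\max_Q|dU|-2\min_Q|dU|\lesssim P.\]
Choose $A$ so that this forces $P\ge2\delta\operatorname{area}(Q^+)$. Then $\int_{Q^+}P_y\mathbf 1_{P_y\ge\delta}\ge\delta$.

At a point of $Q^+$, set $K_{xy}:=|du_x\wedge du_y|/P_y$ if $y\in Y$ and $P_y\ge\delta$, and $K_{xy}:=0$ otherwise. We have $\sum_x\mu_xK_{xy}^2\le|du_y|^2\lesssim1$ and $\sum_y\mu_yK_{xy}^2\lesssim a^2/\delta^2\lesssim1$. So a fixed multiple of $K+K^\top$ is admissible, and
\[\kappa\gtrsim\sum_{y\in Y}\mu_y|du_y|^2P_y\mathbf 1_{P_y\ge\delta}.\]
Integrating over $Q^+$ gives \eqref{eq:ring}.
\end{proof}

\subsection{The global estimate}

\begin{proof}[Proof of Proposition \ref{prop:energy}]
Put $M:=\sum\mu_k\,du_k^2$. By monotonicity of $\lambda$, we may assume that all degrees equal $1$. Replacing $\mu_k$ by $(\mu_k+1/m)/2$, we may assume that $\mu_k\ge1/(2m)$. Then $|du_k|^2\le2m\tr M$. So \eqref{eq:point} and Lemma \ref{lem:tree} give $\int\lambda(M)\lesssim\sqrt m$. It remains to prove that $\int\lambda(M)\lesssim\log(2m)+(g+1)^{1/3}$.

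Write $u_k=\sum_{x\in\mathcal X_k}\gamma_xu_x$ as a convex combination of dipoles, with disjoint index sets $\mathcal X_k$, and set $\mu_x:=\mu_k\gamma_x$. From now on, $\kappa$ and $M^O$ refer to this family of dipoles. Let $\sigma$ be the measure of mass $2$ that gives weight $\mu_x$ to each pole of each $u_x$.

Let $D$ be a disc, and let $t_k$ be the sum of the $\gamma_x$ over the dipoles of $\mathcal X_k$ with a pole in $D$. Then $\sum\mu_kt_k\le\sigma(D)$. By Lemma \ref{lem:local}, these dipoles contribute $dV_k+O(t_k)$ to $du_k$ on $D'$, where $V_k$ is the logarithmic potential of a measure of total variation at most $2t_k$. By convexity, $M\lesssim M^D+N+\sigma(D)|dz|^2$ on $D'$, with $N$ as in Lemma \ref{lem:disc}. Since $\tr M^D\lesssim1$ on $D'$, we have
\[\lambda(M^D+N)\lesssim\lambda(M^D)+\lambda(N)+\min(1,\tr N).\]
Lemma \ref{lem:disc} therefore gives
\begin{equation}\label{eq:near}
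\int_{D'}\lambda(M)\lesssim\int_{D'}\lambda(M^D)+\sigma(D)\log(2m).
\end{equation}

Apply Lemma \ref{lem:cover} to $X$ minus three points, with $\xi_0=\xi_1+1$. Call the resulting $O(g+1)$ discs \emph{thick}. In each cylinder, add the Euclidean unit discs centred on a maximal $1/2$-separated subset of $\{\xi\ge\xi_0\}$. All these discs together have bounded overlap, and their halves cover $X$ minus three points. So the last terms of \eqref{eq:near} add up to $\lesssim\log(2m)$.

We turn to the terms $\int_{D'}\lambda(M^D)$. By \eqref{eq:point} and Lemma \ref{lem:tree}, the thick discs contribute $\lesssim(g+1)\delta^2+1/\delta$. Now consider the discs added in a cylinder $Z$. If the dipole $u_x$ has no pole in $D$, then on $D'$ we have $|du_x|\lesssim1$ and
\[|\partial_\theta u_x|\lesssim e^{-\xi}+\sum_{a}e^{-|s-s(a)|},\]
where $a$ runs over its poles in $Z$. This follows from Lemma \ref{lem:local}, and from \eqref{eq:decay} on the subcylinders free of these poles. So the discs at depth $\xi\ge\log(g+2)$ contribute $\lesssim(g+2)^{-2}+\sigma(Z)$. There are $\lesssim\log(g+2)$ other discs in $Z$, and on their halves $\lambda(M^D)\lesssim\lambda(M^Z)+\sigma(Z)$. By Lemma \ref{lem:cyl}, they contribute
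\[\lesssim\delta^2+\frac1\delta\int_Z\kappa+\sigma(Z)\log(g+2).\]
Summing over the $O(g+1)$ disjoint cylinders, we find
\[\int_X\lambda(M)\lesssim\log(2m)+\log(g+2)+(g+1)\delta^2+1/\delta.\]
Take $\delta=(g+1)^{-1/3}$.
\end{proof}

\section{Approximation of harmonic tropical curves}

\subsection{Rescaling harmonic amoebas}

The error of a collapse does not change when a row of $R$ is rescaled. So we assume from now on that all rows have degree $1$, and write $u_k:=u_{R_k}$ and $v_k:=v_{R_k}$.

Let $X$ be the compactification of $S$, with a smooth conformal metric. For a vector field $F\in L^4$, the equation $\Delta w=\dv F$ has a solution $w=\mathcal GF$ in $W^{1,4}(X)\subset C^0(X)$, unique up to a constant. The operator $\mathcal G:L^4\to W^{1,4}/\R$ is bounded, and
\begin{equation}\label{eq:green}
2\pi\big(w(b)-w(a)\big)=\int_X\langle F,\nabla u_{ab}\rangle.
\end{equation}
A \emph{direction field} is a measurable field of non-negative symmetric endomorphisms of $TX$ of trace $1$.

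\begin{lemma}\label{lem:field}
There is a direction field $B$, equal to the projection onto the angular direction in a coordinate disc around each puncture, such that $\osc\mathcal G(B\nabla u_k)\le c_1\eps(g,m)$ for all $k$. Here $c_1$ is an absolute constant.
\end{lemma}

\begin{proof}
The angular projection kills $\nabla\log|z|$, so $B\nabla u_k$ is bounded. Choose the coordinate discs so small that their contribution to each $\mathcal G(B\nabla u_k)$ has oscillation at most $1$. Let $\Omega$ be their complement. Let $E\lesssim\eps(g,m)$ be the bound of Proposition \ref{prop:energy} for $2m$ potentials. By \eqref{eq:green}, it suffices to find a direction field on $\Omega$ such that
\[\int_\Omega\langle B\nabla u_k,\nabla u_{ab}\rangle\le E\qquad\text{for all }k,a,b.\]

Direction fields form a convex weak-$*$ compact subset of $L^\infty$. The functionals above are linear and weak-$*$ continuous, since $\nabla u_{ab}\in L^1$. By the minimax theorem, it is enough to make any one finite convex combination of them at most $E$. Such a combination has the form $\sum_k\mu_k\int_\Omega\langle B\nabla u_k,\nabla h_k\rangle$, where $\mu$ is a probability vector and the $h_k$ are potentials of degree at most $1$. As $B\ge0$, it is at most $\int_\Omega\tr(BM)$, where
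\[M:=\frac12\sum_k\mu_k\,(du_k^2+dh_k^2).\]
Take for $B$ the projection onto an eigenline of $M$ for the eigenvalue $\lambda(M)$. Then $\tr(BM)=\lambda(M)$, and Proposition \ref{prop:energy} concludes the proof.
\end{proof}

\begin{proposition}\label{prop:rescale}
For every $S\in\mgn$ and $\Lambda>0$, there exist $S'\in\mgn$ and a $\max(\Lambda,1/\Lambda)$-quasiconformal map $f:S\to S'$ such that the potentials $u'_k$ of $S'$ satisfy
\[\osc(u_k'\circ f-\Lambda u_k)\le3c_1\eps(g,m)\,|\Lambda-1|\qquad\text{for all }k.\]
\end{proposition}

\begin{proof}
Say that $\Lambda$ is \emph{reachable} from $S$ if the conclusion holds. We first show that $e^\tau$ is reachable for all small $\tau$ of either sign. Let $B$ be as in Lemma \ref{lem:field}. The matrix $H:=\exp(\tau(2B-\id))$ has determinant $1$ and eigenvalues in $[e^{-|\tau|},e^{|\tau|}]$. By the measurable Riemann mapping theorem, $\int\langle H\nabla h,\nabla h\rangle$ is the Dirichlet integral of a new complex structure $S'$ on $S$. The identity $S\to S'$ is $e^{|\tau|}$-quasiconformal. At a puncture, $z':=z|z|^{e^\tau-1}$ is a holomorphic coordinate of $S'$.

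The field $(e^{2\tau B}-\id)\nabla u_k$ equals $2\tau B\nabla u_k+O(\tau^2)$ in $L^\infty$. Here and below, $O(\tau^2)$ may depend on $S$ and $B$. For small $\tau$, a Neumann series solves the equation
\[w_k=-\mathcal G\big((e^{2\tau B}-\id)(\nabla u_k+\nabla w_k)\big)\]
in $W^{1,4}(X)$, with $w_k=-2\tau\,\mathcal G(B\nabla u_k)+O(\tau^2)$. Since $e^{2\tau B}=e^\tau H$, we have $\dv(H\nabla(u_k+w_k))=0$ on $S$. So $e^\tau(u_k+w_k)$ is harmonic on $S'$. At a puncture where $u_k$ has residue $r_j$, it differs from $e^\tau r_j\log|z|=r_j\log|z'|$ by a bounded function. It is therefore equal to $u_k'$, and
\[\osc(u_k'-e^\tau u_k)\le2c_1\eps(g,m)|\tau|+O(\tau^2).\]
Thus $e^\tau$ is reachable for small $\tau$.

Next, suppose that $\Lambda$ is reachable from $S$ and $\Lambda'$ from the resulting surface. If both lie on the same side of $1$, then $|\Lambda'-1|+\Lambda'|\Lambda-1|=|\Lambda\Lambda'-1|$. So $\Lambda\Lambda'$ is reachable from $S$, by composition.

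Finally, the reachable numbers form a closed subset of $(0,\infty)$. Indeed, let $f_i:S\to S_i$ correspond to $\Lambda_i\to\Lambda$. The marked surfaces $S_i$ stay in a compact subset of Teichm\"uller space, so we may assume that they converge to some $S'$. In a smooth local trivialisation of the universal curve, their normalised potentials converge locally uniformly to those of $S'$. By compactness of quasiconformal maps, a subsequence of $f_i$ converges to a $\max(\Lambda,1/\Lambda)$-quasiconformal map $S\to S'$. The inequality passes to the limit.

Given $\Lambda>1$, there is thus a largest reachable number in $[1,\Lambda]$. By the first two steps, it equals $\Lambda$. The case $\Lambda<1$ is the same.
\end{proof}

\subsection{The approximation theorems}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Put $T:=\log t$ and let $\Lambda$ be large. By Lemma \ref{lem:crude}-$b)$, there is a collapse $\varphi':S'\to\Lambda T\cdot C$ with $S'\in\mgn$ and error at most $A(C)$. Apply Proposition \ref{prop:rescale} to $S'$ with the factor $1/\Lambda$, and invert the resulting map. We obtain $S_t\in\mgn$ and a $\Lambda$-quasiconformal map $f:S_t\to S'$ with
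\begin{equation}\label{eq:final}
\osc(u_k-\Lambda^{-1}u_k'\circ f)\le3c_1\eps(g,m).
\end{equation}
The function $v_k$ of $T\cdot C$ is $\Lambda^{-1}$ times that of $\Lambda T\cdot C$. So Lemma \ref{lem:straight} gives a collapse $S_t\to T\cdot C$ with error at most $3c_1\eps(g,m)+A(C)/\Lambda+2\eta$. Choose $\Lambda$ and $\eta$ so that the last two terms add up to less than $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Apply Proposition \ref{prop:rescale} to $S$ with a large factor $\Lambda$. This gives a $\Lambda$-quasiconformal map $f:S\to S'$ satisfying \eqref{eq:final}. By Lemma \ref{lem:crude}-$a)$, $S'$ has a collapse with error at most $A(g,n)$, whose target we write as $\Lambda\cdot C$. Lemma \ref{lem:straight} gives a collapse $S\to C$ with error at most $3c_1\eps(g,m)+A(g,n)/\Lambda+2\eta$. We conclude as before.
\end{proof}

\section{Optimality}

\subsection{An obstruction}

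Fix a probability vector $\mu$ and put $M:=\sum\mu_k\,du_k^2$.

\begin{lemma}\label{lem:obstruction}
Let $\varphi:S\to C$ be a collapse and $w_k:=u_k-v_k\circ\varphi$. Then
\[\int_S|dw_k|^2\le2\pi\err_R(\varphi)\qquad\text{and}\qquad\int_S\lambda(M)\le2\pi\err_R(\varphi).\]
\end{lemma}

\begin{proof}
Approximate $v_k$ by functions with bounded slopes that are constant near the vertices. This shows that $v_k\circ\varphi$ is locally in $W^{1,2}$, and that its differential vanishes almost everywhere on the fibres of the vertices. By \eqref{eq:circ},
\[\int_S\langle d(v_k\circ\varphi),dw_k\rangle=2\pi\sum_e\ell_eI_e(J_e-I_e)=0.\]
Writing $r=R_k$, Green's formula then gives
\[\int_S|dw_k|^2=\int_S\langle du_k,dw_k\rangle=-2\pi\sum_jr_jw_k(p_j)\le2\pi\osc w_k.\]
At almost every point, some unit vector is killed by all the forms $d(v_k\circ\varphi)$. Hence $\lambda(M)\le\sum\mu_k|dw_k|^2$.
\end{proof}

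Let $C$ be simple. At a vertex $q$, the three inward slopes of $v_k$ are the residues of a potential $u_{k,q}$ on $\bC P^1$ with poles in $\{0,1,\infty\}$. Define
\[\Xi(C,R,\mu):=\sum_q\int_{\bC P^1}\lambda\Big(\sum_k\mu_k\,du_{k,q}^2\Big).\]

\begin{lemma}\label{lem:limit}
Let $C$ be simple, of genus $g$ with $n$ leaves. If $S_i\in\mgn$ collapses onto $T_i\cdot C$ with bounded error and $T_i\to\infty$, then $\liminf\int_{S_i}\lambda(M)\ge\Xi(C,R,\mu)$.
\end{lemma}

\begin{proof}
Since $S_i$ and $C$ have the same genus and the fibres are connected, the circles over an edge $e$ of $C$ are all homotopic to one curve $\gamma_e$. These curves form a pants decomposition. The extremal length of $\gamma_e$ is at most $2\pi/(T_i\ell_e)$. So $S_i$ converges to the stable curve dual to $C$.

For each $k$, the Cauchy--Schwarz inequality gives $2\pi T_i\ell_e(J_e-I_e)^2\le\int|dw_k|^2$. By Lemma \ref{lem:obstruction}, $J_e$ tends to $I_e$. Near a stable curve with rational components, differentials with simple poles at the punctures converge as soon as their residues and their periods on the vanishing cycles do, see \cite[\S2.1]{La}. The convergence is locally uniform away from nodes and punctures. Applied to $2\partial u_k$, this shows that $du_k$ converges to $du_{k,q}$ on the component dual to $q$. Fatou's lemma concludes the proof.
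\end{proof}

\subsection{Extremal curves}

A \emph{passage} at a trivalent vertex is a unit current through two of the three adjacent edges, up to sign. Up to a M\"obius transformation, two distinct passages have potentials $\log|z|$ and $\log|z-1|$. Set
\[c_0:=\int_{\bC P^1}\lambda\big((d\log|z|)^2+(d\log|z-1|)^2\big)>0.\]
If the current of the $k^{th}$ row at $q$ is $b$ times a passage, we say that this row gives weight $\mu_kb^2$ to the passage. A vertex at which two distinct passages have total weight at least $\beta$ each contributes at least $c_0\beta$ to $\Xi$.

\begin{example}\label{ex:tree}
Take the complete binary tree with $2^h$ leaves, and add a leaf at the root. The $2^h$ rows of $R$ send a unit current from one of the former leaves to the latter, and $\mu$ is uniform. At each of the $2^i$ vertices of level $i<h$, two passages have weight $2^{-i-1}$. So $\Xi\ge c_0h/2$.
\end{example}

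\begin{example}\label{ex:grid}
Let $h\ge1$. For $1\le j\le h^2$, take a path $P_j$ with edges of length $1$, consecutive vertices $a_{j,1},b_{j,1},\dots,a_{j,h},b_{j,h}$, and a leaf at both ends. For $j<h^2$, join $b_{j,i}$ to $a_{j+1,i}$ by an edge of length $L$. Attach a leaf to each $a_{1,i}$ and each $b_{h^2,i}$. The resulting curve is simple. It has $2h^3$ vertices, $2h^2+2h$ leaves and genus $(h^2-1)(h-1)\le h^3$.

The row $R_0$ lets a current $1/h$ enter at each $a_{1,i}$ and leave at each $b_{h^2,i}$, through the leaves attached last. The row $R_j$ sends a unit current between the two end leaves of $P_j$. Put $\mu_0:=1/2$ and $\mu_j:=1/(2h^2)$.

For any row, the voltage varies by at most $2h$ along each path. So the currents in the $h$ edges from $P_j$ to $P_{j+1}$ differ by at most $4h/L$. Their sum is $1$ for $R_0$ and $0$ for the other rows. As $L\to\infty$, the current of $R_j$ therefore tends to the unit current along $P_j$. The current of $R_0$ tends to $1/h$ along each of the $h$ lines $a_{1,i},b_{1,i},a_{2,i},b_{2,i},\dots$. In the limit, two distinct passages have weight $1/(2h^2)$ at every vertex. By Fatou's lemma, $\Xi\ge c_0h/2$ for $L$ large.
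\end{example}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Consider Example \ref{ex:tree} with $h=\lfloor\log_2m\rfloor$, and Example \ref{ex:grid} with $h=\lfloor\frac12\min(m^{1/2},g^{1/3})\rfloor$ if this number is positive. Both have at most $m$ rows, at most $n$ leaves and genus at most $g$. One of them has $\Xi\gtrsim\eps(g,m)$. Graft onto one of its leaves further leaves with zero residues, and edges ending in a loop, until it has genus $g$ and $n$ leaves. Repeat rows, with weight zero, until there are $m$ of them. This defines $C$ and $R$ without decreasing $\Xi$.

Suppose that, for arbitrarily large $t$, some collapse onto $\log(t)\cdot C$ has error below $\Xi/(4\pi)$. Along such a sequence, Lemma \ref{lem:obstruction} gives $\int\lambda(M)\le\Xi/2$. This contradicts Lemma \ref{lem:limit} and proves $a)$.

For $b)$, take the surface $S=S_t$ of Theorem \ref{thm:approx} for large $t$. By Lemma \ref{lem:limit}, we have $\int_S\lambda(M)\ge\Xi/2$. By Lemma \ref{lem:obstruction}, every collapse of $S$ has error at least $\Xi/(4\pi)$.
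\end{proof}

\begin{remark}\label{rem:lang}
Suppose that $C$ is simple and that $\pi_R$ contracts no edge. Then the surfaces $S_t$ of Theorem \ref{thm:approx} converge to $C$ in the sense of \cite{La}. Indeed, put $T=\log t$, let $l_e$ be the hyperbolic length of $\gamma_e$, and let $L_e\sim2\pi^2/l_e$ be the length of its collar. The bound on the extremal length gives $L_e\ge(1-o(1))T\ell_e$. Let $I_e\in\R^m\setminus\{0\}$ be the slope of $\pi_R$. Since the fluxes converge, the energy of $\A_R$ on the collars is at least $(2\pi-o(1))\sum|I_e|^2L_e$. By the Schwarz lemma, the cylinders over the leaves meet the collars only where $s$ is bounded. So Lemma \ref{lem:obstruction} shows that this energy is at most $(2\pi+o(1))\sum|I_e|^2T\ell_e$. Hence $L_e\sim T\ell_e$, that is, $l_e\sim2\pi^2/(\ell_e\log t)$.
\end{remark}

\begin{remark}\label{rem:zero}
In genus zero, the order $\log m$ is needed for any proper continuous map to a tree that matches punctures with leaves. The argument is the usual one for the sharpness of Gromov's approximation by trees. Let $p_1,\dots,p_m$ be the $m^{th}$ roots of unity, $p_{m+1}=\infty$ and $u_k=\log|z-p_k|$. Normalise the $v_k$ to agree on the last leaf. For $j\ne k$, the function $v_k$ takes a constant value $h_{jk}$ on the $j^{th}$ leaf, and $h_{ik}\le\max(h_{ij},h_{jk})$. If the error is $E$, then $h_{jk}$ is within $E$ of $\log|p_j-p_k|$, up to a common constant. Going half-way around the circle gives $2E\ge\log(m/2\pi)$.
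\end{remark}

\begin{thebibliography}{GKN}

\bibitem[AN]{AN} O. Amini and N. Nicolussi, \emph{Moduli of hybrid curves II: Tropical and hybrid Laplacians}, arXiv:2203.12785.

\bibitem[AIM]{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

\bibitem[BZ]{BZ} Yu. D. Burago and V. A. Zalgaller, \emph{Polyhedral embedding of a net}, Vestnik Leningrad. Univ. 15 (1960), 66--80.

\bibitem[BP]{BP} R. Burton and R. Pemantle, \emph{Local characteristics, entropy and limit theorems for spanning trees and domino tilings via transfer-impedances}, Ann. Probab. 21 (1993), 1329--1371.

\bibitem[Bu]{Bu} P. Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.

\bibitem[GKN]{GKN} S. Grushevsky, I. Krichever and C. Norton, \emph{Real-normalized differentials: limits on stable curves}, arXiv:1703.07806.

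\bibitem[Hu]{Hub} J. H. Hubbard, \emph{Teichm\"uller theory and applications to geometry, topology, and dynamics}, Vol. 1, Matrix Editions, 2006.

\bibitem[Ic]{Ic} T. Ichikawa, \emph{General tropical convergence of harmonic amoebas}, arXiv:2601.18180.

\bibitem[Kr]{Kri} I. Krichever, \emph{Amoebas, Ronkin function, and Monge--Amp\`ere measures of algebraic curves with marked points}, Amer. Math. Soc. Transl. Ser. 2, vol. 234, 2014.

\bibitem[La]{La} L. Lang, \emph{Harmonic tropical morphisms and approximation}, arXiv:1501.07121.

\bibitem[MR]{MR} G. Mikhalkin and J. Rau, \emph{Spines for amoebas of rational curves}, arXiv:1906.04500.

\bibitem[PR]{PR} M. Passare and H. Rullg\aa rd, \emph{Amoebas, Monge--Amp\`ere measures, and triangulations of the Newton polytope}, Duke Math. J. 121 (2004), 481--507.

\bibitem[Sa]{Sa} S. Saraf, \emph{Acute and nonobtuse triangulations of polyhedral surfaces}, European J. Combin. 30 (2009), 833--840.

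\bibitem[ST]{ST} D. Sleator and R. Tarjan, \emph{A data structure for dynamic trees}, J. Comput. System Sci. 26 (1983), 362--391.

\end{thebibliography}

\end{document}
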